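\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Def}{Definition}
\def\p{\partial}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\title{Optimal reduction of potential symmetries of evolution systems to Lie symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $m$-component evolution system with a non-nilpotent leading matrix, and any finite set of its conservation laws, of any order. We prove that every potential symmetry generating a flow becomes a Lie point symmetry of an $(m+1)$-component evolution system, from which the potential system is recovered by imposing one ordinary differential equation. A whole finite-dimensional symmetry algebra can be reduced in this way with $N>m$ components if and only if it has a realization by vector fields in $N+1$ variables. The additional component is unnecessary for two classes of densities, each allowing arbitrarily many conservation laws. Explicit examples show that it is necessary in general.
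\end{abstract}

\section{Introduction}

Much of our explicit knowledge of nonlinear evolution equations comes from their Lie symmetries, which can be computed and classified by regular methods. Many equations also have nonlocal symmetries, whose generators contain integrals of the unknown functions. One would like to know whether these are a new phenomenon or just Lie symmetries written in unsuitable variables.

We study this question for systems
\begin{equation}\label{sys}
u_t=f(t,x,u,u_1,\ldots,u_n),\qquad u=(u^1,\ldots,u^m),\quad n\ge2,
\end{equation}
where $u_j=\p^ju/\p x^j$. We call $L=\p f/\p u_n$ the leading matrix. Given $k$ conservation laws $D_tG=D_xF$, one introduces potentials $v=(v^1,\ldots,v^k)$ by
\begin{equation}\label{pot}
v_x=G,\qquad v_t=F.
\end{equation}
Following Bluman, Reid and Kumei \cite{BRK}, a symmetry of (\ref{sys}), (\ref{pot}) whose action on $t,x,u$ involves $v$ is called a potential symmetry.

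Zhdanov \cite{Z1} showed that for $m=k=1$ and $G=G(t,x,u)$ a potential symmetry is a contact symmetry of another evolution equation. This was used for classification in \cite{HQZ}. In \cite{Z2} he treated systems with $k\le m$ densities $G(t,x,u)$ that are independent as functions of $u$. There a potential symmetry becomes a Lie symmetry of another $m$-component system, which he interpreted as a no-go theorem.

Beyond this range, the results known to us concern scalar equations. Popovych, Kunzinger and Ivanova \cite{PKI} handled any number of potentials for linear second-order parabolic equations. Popovych and Sergyeyev \cite{PS} found normal forms for equations with one density of order at most one, or with two densities of order zero. There is also the method of localization (see, e.g., \cite{LHC}), but it produces point symmetries of an overdetermined system and not of an evolution system.

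In this paper the number and the order of the conservation laws are arbitrary, and so is the order of the symmetry. Iterated potentials and pseudopotentials are allowed too. Section 2 shows that symmetries generating flows transform $t$ separately from the other variables. Section 3 contains the main result, Theorem \ref{main}, which reduces whole symmetry algebras and needs only $m+1$ components for a single symmetry. Section 4 extends the $m$-component conclusion of \cite{Z2} to arbitrarily many conservation laws of two kinds. Section 5 proves that $m+1$ is optimal, so that the no-go theorem in its original form does not hold for general sets of conservation laws.

\section{Potential systems and classical symmetries}

All functions are real analytic, and all statements are local, near a generic point. We often use the Wronskian criterion: vectors over a differential field that are linearly independent over its constants have a Wronskian matrix of full rank.

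The functions $G,F$ may depend on $t,x,v$ and finitely many $u_j$, so (\ref{pot}) is any finite-dimensional covering in the sense of \cite{KV}. Let $\cP$ be the space with coordinates $t,x,v,u,u_1,\ldots$ and commuting total derivatives $D_t,D_x$. Let $K$ be the field of meromorphic functions on $\cP$. We assume that no potential is redundant:
\begin{equation}\label{ind}
h\in K,\quad D_xh=0\quad\Longrightarrow\quad h=h(t).
\end{equation}

\noindent{\bf Note 1.} Linearly independent local conservation laws satisfy (\ref{ind}). Indeed, the rows $c(t)$ with $c\cdot G\in\mathop{\rm Im}D_x$ form a space closed under $d/dt$. It has a basis of constant rows, so it is zero. Hence the vectors $\delta G^i/\delta u$ are independent over functions of $t$. If $D_xh=0$, then $D_xh_{v^i}=0$ and $\sum h_{v^i}\,\delta G^i/\delta u=0$. The Wronskian criterion gives $h_v=0$, and then $h=h(t)$.

\begin{Def}
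A symmetry of $\cP$ is a vector field $Q$ whose commutators with $D_t,D_x$ lie in the span of $D_t,D_x$. A set of symmetries is of finite type if there is a finite tuple $z$ of functions, containing $t,x,u,v$, such that $Qz$ is a function of $z$ for every $Q$ in the set.
\end{Def}

Finite type means that the flow of $Q$ is found from ordinary differential equations. The symmetries of \cite{BRK,Z2} are the Lie point symmetries of $\cP$, for which $z=(t,x,u,v)$. We write $\tau=Qt$ and $\xi=Qx$, so that
\begin{equation}\label{comm}
[Q,D_x]=-(D_x\tau)D_t-(D_x\xi)D_x,
\end{equation}
and similarly for $D_t$. We call $Q$ \emph{projectable} if $\tau=\tau(t)$. The fields $\tau D_t+\xi D_x$ move no solution. Our symmetries and symmetry algebras are assumed to include no nonzero field of this form.

\begin{Def}
An $N$-reduction of $\cP$ consists of functions $X$ and $U=(U^1,\ldots,U^N)$ on $\cP$, with $D_xX\ne0$, and of an evolution system
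\begin{equation}\label{new}
\bar u_t=\bar f(t,\bar x,\bar u,\ldots,\bar u_q).
\end{equation}
With $U_0=U$ and $U_{j+1}=D_xU_j/D_xX$, we require that $x,u,v$ be functions of $t,X$ and finitely many $U_j$, and that
$$D_tU-U_1D_tX=\bar f(t,X,U,\ldots,U_q).$$
The reduction takes $Q$ to $Z$ if $Z$ is a Lie point symmetry of (\ref{new}) and the map $(t,X,U)$ sends $Q$ to $Z$. For an algebra, $Q\mapsto Z$ must be a homomorphism.
\end{Def}

Thus $\bar x=X$, $\bar u=U$ maps solutions of $\cP$ to solutions of (\ref{new}) without loss of information. The field $Z$ must preserve all of (\ref{new}), not only the image of $\cP$.

Let $\Omega$ be the $K$-span of the contact forms $\theta[h]=dh-D_th\,dt-D_xh\,dx$. Vector fields act on forms by Lie derivatives. Over the ring $K[D_x]$ the module $\Omega$ has rank $m$, because the $\theta[u^i]$ generate a free submodule of finite codimension. For an $N$-reduction, the $N$ forms $\theta[U^i]-U^i_1\theta[X]$ generate $\Omega$. Hence $N\ge m$.

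If $N=m$, these forms are a free basis, so $t,X,U,U_1,\ldots$ are coordinates on $\cP$. An $m$-reduction is therefore an equivalence of $\cP$ with an evolution system, as in \cite{Z2}. It is determined by $X,U$, and it takes $Q$ to a Lie symmetry as soon as $Q(t,X,U)$ is a function of $t,X,U$.

For scalar contact symmetries the next assertion is due to Magadeev \cite{Mag}. Point symmetries of systems are discussed in \cite{KS}.

\begin{Theorem}\label{time}
If $L$ is not nilpotent, then every symmetry of $\cP$ of finite type is projectable.
\end{Theorem}
{\bf Proof.} Let $\Omega_l$ be spanned by $D_x^iD_t^j\theta[z]$ with $i+j\le l$. The field $Q$ preserves $\Omega_0$, and by (\ref{comm}) it preserves every $\Omega_l$. The associated graded space is a finitely generated module over $K[\sigma_t,\sigma_x]$, where $\sigma_t,\sigma_x$ are induced by $D_t,D_x$. Its annihilator $I$ is a homogeneous ideal. It is nonzero because $\dim\Omega_l=O(l)$. It is invariant under the derivation induced by $Q$, for which
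$$Q\sigma_x=-(D_x\tau)\sigma_t-(D_x\xi)\sigma_x.$$

Every element of $I$ is divisible by $\sigma_x$. Otherwise $I$ contains a homogeneous element $\sigma_t^p+\sigma_x(\ldots)$. Then $\Omega_l$ is spanned by the forms $D_x^iD_t^j\theta[z]$ with $j<p$ and $i\le l$, whose order in $u$ is at most $l+{\rm const}$. But
$$D_t^l\theta[u]=L^l\,\theta[u_{nl}]+\mbox{terms of lower order},$$
with $L^l\ne0$ and $n\ge2$. This is a contradiction.

Take $R=\sigma_x^eS\in I$, $R\neq0$, with $S$ not divisible by $\sigma_x$ and with $e\ge1$ as small as possible. Then
$$QR\equiv-e(D_x\tau)\,\sigma_x^{e-1}\sigma_tS\pmod{\sigma_x^e}.$$
Minimality of $e$ gives $D_x\tau=0$, and (\ref{ind}) gives $\tau=\tau(t)$.\quad$\square$

\medskip\noindent{\bf Note 2.} The condition on $L$ cannot be dropped. The system $u^1_t=u^1_1-2u^2_2$, $u^2_t=-u^2_1$ has the general solution $u^1=h(x+t)+g'(x-t)$, $u^2=g(x-t)$, and it admits $x\p_t+t\p_x+u^1\p_{u^1}$. The theorems below hold for projectable symmetries with no condition on $L$.

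\begin{Lemma}\label{coord}
Let $\cL$ be a finite-dimensional algebra of projectable symmetries, of finite type. Then $\cP$ has coordinates $t,x,a,b,b_1,b_2,\ldots$, with $a\in\mathbb R^\ell$ and $b\in\mathbb R^m$, such that
$$D_xa=A(t,x,a,b),\qquad b_j=D_x^jb,$$
the variables $u,v$ are functions of $t,x,a$, and $\cL$ acts on the space $M$ of $t,x,a,b$. At a generic point the linear map $Q\mapsto\theta[a](Q)$ is injective on $\cL$.
\end{Lemma}
{\bf Proof.} Put $z_j=D_x^jz$, and let $W_s$ be the span of $dz,\ldots,dz_s$. The operator $D_x$ maps $W_s/W_{s-1}$ onto $W_{s+1}/W_s$, so the dimensions of these quotients stabilize. The stable value is $m$, since $W_s$ contains $du,\ldots,du_s$ and has order at most $s+{\rm const}$.

For large $s$, choose $t,x,a$ among the components of $z,\ldots,z_{s-1}$ so that their differentials form a basis of $W_{s-1}$. Complete it to a basis of $W_s$ by components $b$ of $z_s$. Then $db_j$ is a basis of $W_{s+j}/W_{s+j-1}$, which gives the coordinates. By (\ref{comm}), $Qz_j$ is a function of $z,\ldots,z_j$, so $\cL$ acts on $M$.

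Let $Q_i$ be a basis of $\cL$. Suppose that a nontrivial combination $\sum c_iQ_i$, $c_i\in K$, lies in the span of $D_t,D_x$. Take a shortest one, with one coefficient equal to $1$. Commuting it with $D_x$ and $D_t$ gives $D_xc_i=D_tc_i=0$. So the $c_i$ are constants, a case we have excluded. Hence the $Q_i$ are independent as linear forms on $\Omega$, and for large $s$ they are independent on the forms $\theta[a]$.\quad$\square$

\section{Potential symmetries}

Let $\cL$ be as in Lemma \ref{coord}.

\begin{Def}
A realization of $\cL$ in $N+1$ variables is a homomorphism
$$Q\mapsto Z_Q=\tau_Q(t)\p_t+\bar\xi_Q(t,\bar x,\bar u)\p_{\bar x}+\sum_{i=1}^N\bar\eta^i_Q(t,\bar x,\bar u)\p_{\bar u^i},\qquad \tau_Q=Qt,$$
such that, for generic $t_0$, no $Z_Q$ with $Q\ne0$ vanishes identically on $t=t_0$.
\end{Def}

If all $\tau_Q$ vanish, a realization exists exactly when the abstract algebra $\cL$ is isomorphic to an algebra of vector fields on a domain in $\mathbb R^{N+1}$.

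\begin{Theorem}\label{main}
Let $N\ge m+1$. There is an $N$-reduction taking $\cL$ to an algebra of Lie point symmetries if and only if $\cL$ has a realization in $N+1$ variables. The realization can be prescribed arbitrarily. The reduction can be chosen so that $\cP$ is equivalent to system (\ref{new}) supplemented by $N-m$ equations without $t$-derivatives.
\end{Theorem}

The proof combines the cross-section construction of moving frames \cite{FO} with an idea from control theory: a system with more outputs than inputs is generically observable \cite{GK}. Here the outputs have to be equivariant, so we construct them directly.

\medskip\noindent{\bf Proof.} Suppose that a reduction is given and that $Z_Q$ vanishes on $t=t_0$. On this hypersurface $Q$ annihilates $t$, $X$ and all $U_j$, so $Q$ vanishes there. For generic $t_0$, Lemma \ref{coord} gives $Q=0$. This proves necessity.

Now fix a realization and a generic base point, with $t=t_0$. Let $Q_1,\ldots,Q_d$ be a basis of $\cL_0=\{Q\in\cL:\tau_Q(t_0)=0\}$, and put $Z_i=Z_{Q_i}$.

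\smallskip\emph{Step 1. Normalization in $M$.}
Take a solution $\gamma$ of $a_x=A(t_0,x,a,b)$ through the base point. After subtracting it from $a,b$ and shifting $x$, we have $\gamma=\{t=t_0,\ a=0,\ b=0\}$, with the base point at $x=0$. By (\ref{comm}), the pairs $(\alpha,\beta)=(Q_ia,Q_ib)|_\gamma$ solve
$$\alpha'=A_a\alpha+A_b\beta.$$
The vectors $Q_ia$ are independent by Lemma \ref{coord}. So we can replace $b$ by $b-C(x)a$ to obtain $Q_ib=0$ on $\gamma$. Then the $Q_ia$ are the first $d$ columns of a fundamental matrix $S(x)$ of $\alpha'=A_a\alpha$. Replace $a$ by $S^{-1}a$. Along $\gamma$ we now have
\begin{equation}\label{norm}
A_a=0,\qquad A_b=B(x),\qquad Q_i=\xi_i\p_x+\p_{a^i}.
\end{equation}

\smallskip\emph{Step 2. Normalization in the target.}
Introduce auxiliary dependent variables $w\in\mathbb R^N$. At $t=t_0$ the $d$ functions $w\cdot(\bar\eta_i-\bar\xi_i\bar u_1)$ are linearly independent over $\mathbb R$. Their Wronskian with respect to the total $\bar x$-derivative is therefore not identically zero. Choose polynomials $\bar u=\Gamma(\bar x)$ and $w=w(\bar x)$ and a point at which this Wronskian and $w$ are nonzero. Shift that point to $\bar x=0$.

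Make the point change $\bar u\mapsto W(\bar x)(\bar u-\Gamma(\bar x))$, where $W$ is invertible and has $w$ as its row number $m+1$. In the new variables put $\chi_i(x)=\bar\eta_i(t_0,x,0)$. The components $\chi_1^{m+1},\ldots,\chi_d^{m+1}$ have a nonzero Wronskian at $0$. Add polynomial vectors $\chi_{d+1},\ldots,\chi_\ell$ so that the row
$$h=(\chi_1^{m+1},\ldots,\chi_\ell^{m+1})$$
also has a nonzero Wronskian at $0$.

\smallskip\emph{Step 3. An equivariant map.}
For a constant $\lambda$, define a map $\Psi_0$ on $M$ that preserves $t$, by
$$\bar x=x,\qquad \bar u=\sum_{i=1}^\ell a^i\chi_i(x)+\lambda\,(b,0,\ldots,0).$$
The local group of $\cL$ acts locally freely on $M$, and $\gamma$ is not tangent to the orbits. Choose a cross-section $\Sigma$ to the orbits that contains $\gamma$. If $\cL_0\ne\cL$, choose it inside $t=t_0$. Put
$$\Psi(g\cdot p)=g\cdot\Psi_0(p),\qquad p\in\Sigma.$$
The group acts on $t$ in the same way on both sides. Hence $\Psi=(t,X,U)$, and $\Psi$ sends each $Q$ to $Z_Q$.

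Along $\gamma$, the tangent space of $t=t_0$ is spanned by vectors tangent to $\Sigma$ and by $Q_1,\ldots,Q_d$. On the former, $d\Psi=d\Psi_0$. On $Q_i$, the $\bar u$-components of both differentials equal $\chi_i$, by (\ref{norm}) and equivariance. So along $\gamma$, modulo $dt$,
\begin{equation}\label{dU}
X=x,\qquad U=0,\qquad dU=\sum_i\chi_i\,da^i+\lambda\,(db,0,\ldots,0).
\end{equation}

\smallskip\emph{Step 4. Invertibility.}
We claim that, for large $\lambda$ and every $l\ge\ell$, the functions
\begin{equation}\label{list}
t,\quad X,\quad U^i_j\ \ (i\le m,\ 0\le j\le l),\quad U^{m+1}_j\ \ (0\le j<\ell)
\end{equation}
are coordinates on the space $M_l$ of $t,x,a,b,\ldots,b_l$. Their number is $\dim M_l$. It remains to show that a vector at the base point annihilated by their differentials is zero.

The components of such a vector along $a,b,\ldots,b_l$ can be written as $\alpha(0),\beta(0),\ldots,\beta^{(l)}(0)$ for a solution of $\alpha'=B\beta$. On $\gamma$ we have $U_j=0$ and $D_xX=1$, so $dU_j=D_x^j(dU)$ there. Let $E$ consist of the first $m$ rows of the matrix $(\chi_1,\ldots,\chi_\ell)$. By (\ref{dU}), our assumption says that
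$$\lambda\beta+E\alpha=O(x^{l+1}),\qquad h\alpha=O(x^\ell).$$
The first relation gives $\alpha'=-\lambda^{-1}BE\alpha+O(x^{l+1})$. The second then gives
$$\bigl(h^{(j)}(0)+O(\lambda^{-1})\bigr)\alpha(0)=0,\qquad j=0,\ldots,\ell-1.$$
For large $\lambda$, chosen independently of $l$, Step 2 forces $\alpha(0)=0$. Consequently $\beta=O(x^{l+1})$. The vector is thus tangent to $\gamma$, and it vanishes because $dX$ annihilates it. This proves the claim.

In particular, $x,u,v$ are functions of (\ref{list}). So are $U^{m+1}_\ell$ and the $U^i$ with $i>m+1$. This gives $N-m$ equations in solved form,
\begin{equation}\label{constr}
\bar u^{m+1}_\ell=\Phi^{m+1},\qquad \bar u^i=\Phi^i\quad(i>m+1).
\end{equation}
By the claim, $\Psi$ identifies $\cP$ with the submanifold defined by (\ref{constr}) and its $\bar x$-derivatives.

\smallskip\emph{Step 5. An invariant evolution system.}
By Step 4,
$$D_tU-U_1D_tX=f_0(t,X,U,\ldots,U_q)$$
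for some function $f_0$ and some $q\ge\ell$. Let $J$ be the space of $t,\bar x,\bar u,\ldots,\bar u_q$. Since $\tau_Q$ depends only on $t$, the prolonged group acts on $J$ and on $J\times\mathbb R^N$, where the last factor has the coordinate $\bar u_t$. The prolongation $\widehat\Psi:\cP\to J\times\mathbb R^N$ of $\Psi$ is equivariant, because $\cL$ consists of symmetries of $\cP$. The action on $J$ is locally free near the image of the base point, because $M_q\to J$ is an equivariant immersion.

Take a cross-section $\Sigma'\subset J$ through that image. Move the graph of $f_0|_{\Sigma'}$ by the group. The result is the graph of a function $\bar f$ on $J$. This graph is invariant, so (\ref{new}) admits every $Z_Q$.

Every point of $\cP$ near the base point has the form $g\cdot p$, where $\widehat\Psi(p)$ lies over $\Sigma'$. Then $\widehat\Psi(p)$ lies on the graph of $f_0|_{\Sigma'}$, so $\widehat\Psi(g\cdot p)$ lies on the graph of $\bar f$. We have obtained the required reduction, and $\cP$ is equivalent to (\ref{new}), (\ref{constr}).\quad$\square$

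\begin{Corollary}\label{cor}
Let $L$ be non-nilpotent. A symmetry of $\cP$ is taken to a Lie point symmetry by some reduction if and only if it is of finite type. In that case $m+1$ components and one constraint suffice. Every finite-dimensional algebra of finite type is taken to Lie point symmetries by a single reduction.
\end{Corollary}
{\bf Proof.} A Lie point symmetry acts on every finite jet space, so finite type is necessary. For the converse apply Theorems \ref{time} and \ref{main}. For one symmetry use the realization $\tau\p_t+\p_{\bar u^1}$. For an algebra use its action on $M$.\quad$\square$

\medskip
The construction can be summarized as follows.

\medskip\noindent{\bf Algorithm 1.} {\em Reduction of an algebra of potential symmetries}
\begin{enumerate}
\item Prolong $z$ until the coordinates of Lemma \ref{coord} are obtained.
\item Choose any realization of $\cL$ with $N\ge m+1$.
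\item Form $\Psi_0$ and extend it from a cross-section to obtain $X,U$.
\item Eliminate the old variables to obtain $f_0$ and the constraints (\ref{constr}).
\item Extend $f_0$ from a cross-section to obtain the invariant system (\ref{new}).
\end{enumerate}

\section{Reductions without additional components}

\begin{Theorem}\label{same}
Let $G=G(t,x,u)$, with any number $k\ge1$ of components, and let $Q$ be a projectable Lie point symmetry of $\cP$. Some $m$-reduction takes $Q$ to a Lie point symmetry in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is affine in $u$, possibly after an invertible change $u\mapsto\tilde u(t,x,u)$;
\item[(b)] $G$ does not depend on $x$, and either ${\rm rank}\,G_u=1$ or $Qx,Qv$ are affine in $x,v$ with coefficients depending only on $t$.
\end{enumerate}
\end{Theorem}

The complete and partial conservation law representations of \cite{Z2} form the subcase ${\rm rank}\,G_u=k$ of (a). Projectability is not assumed there. However, the proof in \cite{Z2} is given only for $k=m$, and its conclusion that $Q$ acts on $t,x,v$ implies projectability: otherwise $Qv_x$ would contain $v_t$, which involves derivatives of $u$.

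\begin{Lemma}\label{tri}
Let the components of an $m$-reduction be split into blocks $U^{[1]},U^{[2]},\ldots$, the first of which may be empty. Let $Q$ be projectable. Suppose that $QX$ and $QU^{[1]}$ depend only on $t,X,U^{[1]}$, and that $QU^{[j]}$ depends only on $t,X,U^{[j]}$ and jets of the earlier blocks. Then some $m$-reduction takes $Q$ to a Lie point symmetry.
\end{Lemma}
{\bf Proof.} Assume that $Q$ is already a point field on the blocks before $U^{[j]}$. It acts on a finite jet space $J$ of those blocks, and on the product of $J$ with the space of $U^{[j]}$.

If $Q\ne0$ on $J$, replace $U^{[j]}$ by the invariants of $Q$ that coincide with $U^{[j]}$ over a hypersurface of $J$ transversal to $Q$. If $Q\equiv0$ on $J$, then $Q$ either vanishes on the product or can be straightened along its fibres. In each case the change of $U^{[j]}$ is invertible and makes $QU^{[j]}$ constant. The hypothesis on the later blocks is preserved, so induction applies.\quad$\square$

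\medskip\noindent{\bf Proof of Theorem \ref{same}.} (a) After a shift of $v$ we have $v_x=H(t,x)u$. By (\ref{ind}), no nonzero row $c(t)$ annihilates $H$, so this linear system is controllable. We use its Brunovsk\'y normal form \cite{Br}. It provides integers $\kappa_i\ge0$ and functions $U^1,\ldots,U^m$ such that the $U^i_j=D_x^jU^i$, $0\le j\le\kappa_i$, are obtained from $u,v$ by an invertible linear change with coefficients depending on $t,x$. With $X=x$ this is an $m$-reduction.

Give $U^i_j$ the weight $j-\kappa_i$, and let $I_s$ be spanned by the $\theta[U^i_j]$ of weight at most $s$. The space $I_0$ is spanned by $\theta[u],\theta[v]$, so it is invariant under $Q$. Since
$$I_{s-1}=\{\omega\in I_s:\ D_x\omega\in I_s\},$$
all $I_s$ with $s\le0$ are invariant. Now $Q\theta[U^i]=\theta[QU^i]-U^i_1\theta[\xi]$. Hence, for every jet coordinate $y$ of weight greater than $-\kappa_i$,
\begin{equation}\label{star}
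\p_y(QU^i)=U^i_1\,\p_y\xi.
\end{equation}

Group the $U^i$ into blocks by decreasing $\kappa_i$. Let $U^i$ be in the first block, and cross-differentiate (\ref{star}) for $y$ and for $U^i_1$. This gives $\p_y\xi=0$ for all $y\ne U^i_1$ of weight greater than $-\kappa_i$.

If the first block has at least two elements, it follows that $\xi$ depends only on $t,x,U^{[1]}$. Then (\ref{star}) gives the hypothesis of Lemma \ref{tri}.

If the first block is a single function $U^1$, then on $t,x,U^1,U^1_1$ the field $Q$ is the sum of $\tau\p_t$ and a contact field depending on $t$. A contact transformation depending on $t$ brings it to one of the forms $\tau\p_t$, $\p_{U^1}$, $0$. The later blocks are again triangular by (\ref{star}), and Lemma \ref{tri} applies.

(b) We use the classical parametrization of a curve by its osculating hyperplanes, which Serret and Darboux applied to Monge equations (cf.\ \cite{Da}). Let $r={\rm rank}\,G_u$. Choose dependent variables $u=(p,w)$, $p\in\mathbb R^r$, such that $G=G(t,p)$. Put $y=(x,v)$ and $e=(1,G)$, so that $D_xy=e$. Take $X=p^1$, denote $D_x/D_xX$ by a prime, and set
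$$h=\det\bigl(y,e,e',\ldots,e^{(k-1)}\bigr)=\nu\cdot y.$$

By (\ref{ind}), the components of $e$ are independent over functions of $t$, so $\nu\cdot e^{(k)}\ne0$. Differentiating $\nu\cdot e^{(j)}=0$, $j<k$, shows that $\nu^{(i)}\cdot e^{(j)}$ is zero for $i+j<k$ and nonzero for $i+j=k$. Thus $\nu,\ldots,\nu^{(k)}$ are independent. Since $y'$ is parallel to $e$,
$$h^{(i)}=\nu^{(i)}\cdot y,\qquad i=0,\ldots,k.$$
These equations determine $y$. Hence $X$ and the blocks $(p^2,\ldots,p^r)$, $h$, $w$ form an $m$-reduction.

If $r=1$, then $t,X,h,\ldots,h^{(k)},w$ are coordinates on the space of $t,x,u,v$. The argument of (a) applies with $\kappa=(k,0,\ldots,0)$.

Suppose instead that $Qy=\Lambda(t)y+\mu(t)$. By (\ref{comm}), $Qe=\Lambda e-(\Lambda e)^0e$, where the index $0$ marks the $x$-component. So $Qp$ depends only on $t,p$. By induction, $Qe^{(j)}-\Lambda e^{(j)}$ is a combination of $e,\ldots,e^{(j)}$ with coefficients depending on $t$ and jets of $p$. Therefore $Qh=\rho h+\nu\cdot\mu$, where $\rho$ depends on $t$ and jets of $p$. Finally, $Qw$ is a function of $t,y,p,w$. Lemma \ref{tri} applies.\quad$\square$

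\medskip\noindent{\bf Note 3.} In (b), let $r\ge2$ and let $T(u)$ be the span of $e$ and the $e_{u^i}$. If $T(u)\cap T(\tilde u)=0$ for generic $u,\tilde u$, then every projectable Lie point symmetry is affine and is therefore reduced. This condition holds for generic densities once $k\ge2m+1$. Indeed, invariance of $D_xy=e$ gives $\p_{u^i}Qy=\xi_{u^i}e$. Cross-differentiation gives $\xi_u=0$, so $Qy$ depends only on $t,y$. Its Hessian $\mathcal H$ in $y$ then satisfies $\mathcal H(\cdot,e(u))\in T(u)$. By symmetry $\mathcal H(e(u),e(\tilde u))=0$, and so $\mathcal H=0$.

\section{Essentially new potential symmetries}

\begin{Theorem}\label{sharp}
(a) For every $m\ge1$ there is a third-order $m$-component system with invertible leading matrix and a potential symmetry of finite type whose potential system has no $m$-reduction. Thus the number $m+1$ in Corollary \ref{cor} is optimal.

(b) For every $m\ge2$ there is a fifth-order $m$-component system, with non-nilpotent leading matrix and conserved densities $u^1,\ldots,u^m,|u|^2$, whose potential system has the Lie point symmetry algebra $\cL=so(m+2,2)$ with the following property. If $N\le m$ and $X,U^1,\ldots,U^N$ are functions on $\cP$ such that $QX,QU$ are functions of $t,X,U$ for all $Q\in\cL$, then $QX=0$ and $QU=0$ for all $Q\in\cL$.
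\end{Theorem}

Part (b) covers substitutions of any order, including those that are not invertible. For part (a) we need a version of Hilbert's theorem on the equation $v'=(\varphi'')^2$ \cite{Hi,Ca}. We include a proof.

\begin{Lemma}\label{hil}
Let $\varphi,v$ be functions on $\cP$, and put $\varphi_j=D_x^j\varphi$. If $D_xv=\varphi_2^2$ and $\theta[\varphi_1]\ne0$, then $\cP$ has no $m$-reduction.
\end{Lemma}
{\bf Proof.} Suppose that $t,X,U,U_1,\ldots$ are coordinates, and work modulo $dt$. Define the order of a nonzero contact form as the largest $j$ such that it contains some $dU^i_j$. The operator $D_x$ raises this order by exactly one. Put
$$\omega=\theta[\varphi_1],\qquad\omega_1=\theta[\varphi],\qquad\omega_2=\theta[v]-2\varphi_2\omega.$$
Then
$$D_x\omega_1=\omega,\quad D_x\omega_2=-2\varphi_3\omega,\quad d\omega_1=dx\wedge\omega,\quad d\omega_2=-2\,d\varphi_2\wedge\omega.$$
If $\omega$ has order $s$, then $\omega_1,\omega_2$ have smaller orders. Take $Y=\p/\p U^i_s$ with $\omega(Y)\ne0$, and any $Y'=\p/\p U^l_j$ with $j>s$. These fields commute and are annihilated by $\omega_1,\omega_2$. So $d\omega_1$ and $d\omega_2$ vanish on $(Y,Y')$, which gives $Y'x=Y'\varphi_2=0$. Hence $D_x\omega=d\varphi_2-\varphi_3\,dx$ has order at most $s$, a contradiction.\quad$\square$

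\medskip\noindent{\bf Proof of Theorem \ref{sharp}.} (a) Let $u=(\varphi,\psi)$ with $\psi\in\mathbb R^{m-1}$, and consider
$$\varphi_t=\varphi_3^{-2},\qquad\psi_t=-2\varphi_3^{-3}\psi_3.$$
Scalar equations of this kind and their potentials are studied in \cite{EE}. The leading matrix is triangular, with diagonal entries $-2\varphi_3^{-3}$. Introduce a scalar potential $v$ by
$$v_x=\varphi_2^2,\qquad v_t=F=2\varphi_2D_x(\varphi_3^{-2})-4\varphi_3^{-1}.$$
Each component of $\psi$ solves the linearized equation for $\varphi$. Linearizing the equations for $v$ therefore defines potentials $w\in\mathbb R^{m-1}$, with $w_x=2\varphi_2\psi_2$.

Define an evolutionary field $S$ by
$$S\varphi=v,\qquad Sv=\tfrac43\varphi_2^3+8t,\qquad S\psi=w,\qquad Sw=4\varphi_2^2\psi_2.$$
Using $S\varphi_2=2\varphi_2\varphi_3$ and $S\varphi_3=2\varphi_3^2+2\varphi_2\varphi_4$, we find
$$S(\varphi_3^{-2})=F,\qquad S(\varphi_2^2)=D_x(Sv),\qquad SF=4\varphi_2^2D_x^2(\varphi_3^{-2})+8=D_t(Sv).$$
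The conditions for $\psi,w$ are the linearizations of these identities. So $S$ is a symmetry, and its characteristic is the vector of all $m$ potentials.

The equivalent symmetry $Q=S-2\varphi_2D_x$ is of finite type:
$$Qx=-2\varphi_2,\quad Q\varphi=v-2\varphi_1\varphi_2,\quad Q\varphi_1=-\varphi_2^2,\quad Qv=8t-\tfrac23\varphi_2^3,$$
$$Q\psi=w-2\varphi_2\psi_1,\qquad Qt=Q\varphi_2=0,\qquad Q\psi_1=Qw=0.$$
At fixed $t$ it extends one of the known internal symmetries of Hilbert's equation \cite{AKO}. By Lemma \ref{hil} there is no $m$-reduction.

(b) For $u\in\mathbb R^m$, let $\pi$ be the orthogonal projection onto $u_1^\perp$, and put
$$c_4=\frac{5\,u_1\cdot u_2}{|u_1|^2},\qquad c_3=\frac{3|u_2|^2+4\,u_1\cdot u_3}{|u_1|^2}-\frac{15(u_1\cdot u_2)^2}{|u_1|^4},$$
$$R=\pi(u_4-c_4u_3-c_3u_2),\qquad\rho=\bigl(|u_1|/|R|\bigr)^{5/3}.$$
Consider the system $u_t=D_x(\rho R)$. Its leading matrix has the eigenvector $R$ with the eigenvalue $-\frac23\rho$. Since $u_1\cdot R=0$, the system has potentials $v\in\mathbb R^m$ and $s\in\mathbb R$ given by
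\begin{equation}\label{conf}
v_x=u,\quad s_x=|u|^2,\qquad v_t=\rho R,\quad s_t=2\rho\,u\cdot R.
\end{equation}
The first two equations describe null curves, and their invariance under $so(m+2,2)$ is known \cite{ANN}. We show that the time evolution is invariant as well.

Equip $\mathbb R^{m+4}$, with coordinates $(y_+,x,v,s,y_-)$, with the quadratic form $|v|^2-xs+y_+y_-$ of signature $(m+2,2)$. The vector
$$\Gamma=(1,\,x,\,v,\,s,\,xs-|v|^2)$$
parametrizes an open part of the projectivized null cone. Write $g_{ij}=\langle\Gamma^{(i)},\Gamma^{(j)}\rangle$, with derivatives taken in $x$. The equation $s_x=|v_x|^2$ says that $g_{11}=0$. For $i,j\ge2$ we have $g_{ij}=u_{i-1}\cdot u_{j-1}$. Differentiation gives $g_{ij}=0$ for $i+j<4$, and
$$g_{04}=-g_{13}=g_{22}=|u_1|^2,\qquad g_{14}=-3\,u_1\cdot u_2,$$
$$g_{05}=5\,u_1\cdot u_2,\qquad g_{15}=-3|u_2|^2-4\,u_1\cdot u_3.$$
So the span of $\Gamma,\ldots,\Gamma^{(4)}$ is nondegenerate. Let $\Pi=\Gamma^{(5)}-\sum_{i\le4}c_i\Gamma^{(i)}$ be the component of $\Gamma^{(5)}$ orthogonal to it. Orthogonality to $\Gamma$ and $\Gamma'$ gives the values of $c_4$ and $c_3$ stated above.

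The vector $\widetilde\Pi=\Pi+c_0\Gamma+c_1\Gamma'$ has zero $y_+$- and $x$-components, and it is orthogonal to $\Gamma,\Gamma',\Gamma''$. Hence its $v$-component is $R$, its $s$-component is $2u\cdot R$, and $\langle\Pi,\Pi\rangle=|R|^2$. The last two equations of (\ref{conf}) thus say that $\Gamma_t=\rho\widetilde\Pi$, or equivalently
\begin{equation}\label{geo}
\Gamma_t\equiv\left(\frac{\langle\Gamma'',\Gamma''\rangle}{\langle\Pi,\Pi\rangle}\right)^{5/6}\Pi\pmod{\Gamma,\Gamma'}.
\end{equation}

Multiply $\Gamma$ by a function $\lambda$, and $d/dx$ by a function $\mu>0$. Then $\Pi$ is multiplied by $\lambda\mu^5$ and $\langle\Gamma'',\Gamma''\rangle$ by $\lambda^2\mu^4$, so both sides of (\ref{geo}) are multiplied by $\lambda$. Hence (\ref{geo}) is a law of motion of unparametrized null curves, defined by the quadratic form alone. It follows that $\cL=so(m+2,2)$, acting on the point $(x,v,s)$ and on the null direction $u$, consists of Lie point symmetries of (\ref{conf}) with $\tau=0$. It contains potential symmetries, for instance the prolongation of $2v^1\p_x+s\p_{v^1}$.

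Functions $X,U$ as in the theorem give, for each generic $t$, a homomorphism of $\cL$ into vector fields on a manifold of dimension $d\le m+1$. Since $\cL$ is simple, this homomorphism is zero or injective. Suppose it is injective.

The compact subalgebra $\mathfrak k=so(m+2)\oplus so(2)$ has finitely many ideals. So at a generic point its isotropy algebra $\mathfrak h$ contains no nonzero ideal of $\mathfrak k$. With respect to an invariant inner product, $\mathfrak h$ acts on $\mathfrak h^\perp$ by skew-symmetric maps. The kernel of this action is an ideal of $\mathfrak k$, so it is zero. Since $\dim\mathfrak h^\perp\le d$, we get
$$\frac{(m+1)(m+2)}2+1=\dim\mathfrak k\le d+\frac{d(d-1)}2\le\frac{(m+1)(m+2)}2.$$
This contradiction shows that the homomorphism is zero.\quad$\square$

\medskip\noindent{\bf Note 4.} The two obstructions are different. In (a), the potential system is not equivalent to an evolution system, and nothing is claimed about substitutions that lose information. In (b), it is equivalent to one, by the proof of Theorem \ref{same}(b), but its symmetry algebra cannot act on so few variables. Theorem \ref{main}, applied to the action on $(x,v,s)$, reduces this algebra with $m+1$ components.

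\medskip\noindent{\bf Note 5.} The first obstruction also occurs for point symmetries and densities of order zero. The system
$$u_t=D_x^2\bigl(x^5D_x(x^5u_2)\bigr),\qquad u\in\mathbb R^m,$$
has the densities $u$, $xu$ and $(u^1)^2$. Write their potentials as $p$, $xp-\varphi$ and $s$, so that $\varphi_x=p$, $p_x=u$ and $\varphi_t=x^5D_x(x^5\varphi_4)$. In the variables $\tilde x=-1/x$, $\tilde\varphi=x^{-3}\varphi$ the last equation reads $\tilde\varphi_t=\tilde\varphi_5$. The translation $\p_{\tilde x}$ gives the potential symmetry
$$x^2\p_x+3x\varphi\cdot\p_\varphi+(3\varphi+xp)\cdot\p_p+(4p-xu)\cdot\p_u+4(p^1)^2\p_s.$$
It preserves $s_x=(u^1)^2$ by direct calculation. The defect in the equation for $s_t$ is annihilated by $D_x$ and is quadratic in the jets of $\varphi$, so it vanishes. Lemma \ref{hil} again excludes an $m$-reduction.

\section{Conclusion}

The principal result is Theorem \ref{main}. For any finite set of potentials and any $N>m$, a finite-dimensional algebra of projectable symmetries of finite type reduces to Lie point symmetries of an $N$-component evolution system exactly when it can be realized by vector fields in $N+1$ variables. By Theorem \ref{time}, projectability is automatic when the leading matrix is not nilpotent. A single symmetry costs at most one additional component and one constraint, although the order of the system may increase.

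Theorem \ref{same} gives classes, containing that of \cite{Z2}, in which no additional component is needed. Theorem \ref{sharp} shows that it cannot be avoided in general. Already $m+1$ conservation laws of order zero can produce a symmetry algebra that no substitution preserving $t$ turns into nonzero Lie symmetries of an $m$-component system.

We have not treated infinite-dimensional algebras as a whole, nor non-projectable symmetries of systems with a nilpotent leading matrix. It also remains to describe all potential systems that have an $m$-reduction. That question is a case of Monge's problem on solving underdetermined ordinary differential equations without integration.

\end{document}
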